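# The equivariant cohomology of the affine Grassmannian from Hermite normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson presented the integral torus-equivariant cohomology of the type A affine Grassmannian as a quotient of the cohomology of the Sato Grassmannian. His proof rests on Bott's computation for the loop group of $SU(n)$. We give a short direct proof, for all components at once, by evaluating one generating series at the origins of the Hermite normal form cells.

The statement needs a correction. As printed it is false over $\mathbb Z$, because the proposed quotient has torsion. We prove that this is the only defect: the restriction map is surjective over $\mathbb Z$, and its kernel is the saturation of Anderson's ideal. We also give explicit integral generators for the kernel.

## 1. Introduction

### 1.1. Setting

Fix $n\ge1$ and $d\in\mathbb Z$. Let $V$ be the complex vector space with basis $\mathbf e_i$, $i\in\mathbb Z$, and let $V_{\le k}$ be the span of the $\mathbf e_i$ with $i\le k$. The Sato Grassmannian $\mathrm{Gr}^d$ is the ind-variety of subspaces $E$ such that, for large $N$,
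$$V_{\le -N}\subset E\subset V_{\le N},\qquad \dim V_{\le N}/E=N-d.$$
Let $S$ be its tautological bundle. Define an operator $z$ by $z\mathbf e_i=\mathbf e_{i-n}$. The $d$-th component of the affine Grassmannian is
$$X=\widetilde{\mathrm{Gr}}{}^d_n=\{E\in \mathrm{Gr}^d: zE\subset E\}.$$
The torus $T=(\mathbb C^*)^n$ acts on $\mathbf e_i$ with weight $y_{i \bmod n}$, with residues taken in $\{1,\dots,n\}$.

Cohomology has integer coefficients. Put
$$R=H_T^*(\mathrm{pt})=\mathbb Z[y_1,\dots,y_n],\qquad A=H_T^*\mathrm{Gr}^d=R[c_1,c_2,\dots],$$
where $c_k=c_k^T(V_{\le0}-S)$. Let $\pi\colon A\to H_T^*X$ be restriction.

Write $C(t)=1+\sum_{k\ge1}c_kt^k$, and define $p_k$ by Newton's relation $C'(t)/C(t)=\sum_{k\ge1}p_kt^{k-1}$. With $e_k$ the elementary symmetric polynomials, set
$$\rho_k=\sum_{i=1}^k p_i\,e_{k-i}(y)+d\,e_k(y),\qquad I=(\rho_k:k\ge n)\subset A.$$
In the notation of [A], $\rho_n=p_n(c|y)+de_n(y)$, and $\rho_k=p_k(c|y)$ for $k>n$.

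The main theorem of [A] says that $\pi$ is surjective with kernel $I$. **The assertion about the kernel is false over $\mathbb Z$.** For example, take $n=1$ and $d=0$. Then $X$ is the single point $V_{\le 0}$, so $\pi(c_2)=0$. But
$$I=(p_1,p_2,p_3,\dots)=(c_1,2c_2,3c_3,\dots)$$
does not contain $c_2$. The error is the second equality of [A, Lemma 3.1], which requires rational coefficients. We will see that the assertion fails for every $n$ and $d$.

The correct kernel is the saturation
$$I^{\rm sat}=\{\alpha\in A: N\alpha\in I\text{ for some integer }N\ge1\}.$$

### 1.2. The theorem

Identify $A$ with the ring of symmetric functions over $R$ in variables $x_1,x_2,\dots$, by $c_k=e_k(x_1,x_2,\dots)$. Put
$$f_a(x)=(x-y_1)\cdots(x-y_a)\quad(1\le a\le n),\qquad f_a(x)=x^{a-n}f_n(x)\quad(a\ge n).$$
Take indeterminates $u_1,u_2,\dots$, and write $u_\lambda=u_{\lambda_1}u_{\lambda_2}\cdots$ for a partition $\lambda$. For the empty partition, $u_\lambda=1$ and $\lambda_1=0$. Define $M_\lambda\in A$ by
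$$g(x)=1+\sum_{a\ge1}u_af_a(x),\qquad M=\sum_\lambda M_\lambda u_\lambda=g(0)^{-d}\prod_{j\ge1}\frac{g(x_j)}{g(0)}. \tag{1}$$
We write $(a^k)$ for the partition with $k$ parts equal to $a$.

**Theorem.** *Let $n\ge1$ and $d\in\mathbb Z$.*

**(a)** *The $M_\lambda$ form an $R$-basis of $A$. Those with $\lambda_1<n$ restrict to an $R$-basis of $H_T^*X$, and the others restrict to zero. In particular, $\pi$ is surjective.*

**(b)** *The kernel of $\pi$ is $I^{\rm sat}$. Thus $H_T^*X$ is $A/I$ modulo its $\mathbb Z$-torsion, and the presentation of [A] holds verbatim over $\mathbb Q$.*

**(c)** *Over $\mathbb Z$,*
$$H_T^*X=A\big/\big(M_{(a^k)}:a\ge n,\ k\ge1\big).$$
*The relations with $k=1$ are Anderson's: $M_{(a)}=(-1)^{a-1}\rho_a$ for $a\ge n$.*

**(d)** *For every prime $\ell$, we have $\ker\pi\not\subset I+\ell A$. So the correction is needed at every prime.*

### 1.3. Earlier work, and what is new

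Bott [B] computed the non-equivariant ring, as the cohomology of $\Omega SU(n)$. Equivariant descriptions by localization and by the Langlands dual group are due to Lam and Shimozono [LS] and to Yun and Zhu [YZ]. Larson [L] described the integral Chow ring of the stack of vector bundles on $\mathbb P^1$, which is the $GL_n$-equivariant version of our ring, as a subring of a rational polynomial ring.

The closest result, and the simplest earlier proof I know, is Anderson's. His proof of surjectivity is not affected by the error above. Neither is his description of the kernel for $d=0$ by double monomial symmetric functions [A, Proposition 5.2]. Our $M_\lambda$ are a variant of those functions. His argument uses:

1. the equivariant homotopy equivalence $\widetilde{\mathrm{Gr}}{}^0_n\simeq\Omega SU(n)$;
2. the resulting coproduct, and its compatibility with direct sum on the Sato Grassmannian;
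3. Bott's theorem, which supplies the whole non-equivariant case;
4. the Schubert cell decomposition, to lift Bott's theorem by Nakayama's lemma;
5. a change of variables between two families of relations, and a further computation for $d\ne0$.

The main new contribution here is a proof that uses none of these steps and assumes nothing about the cohomology of $X$. Its inputs are Hermite normal form over $\mathbb C[z]$, the monomial basis of symmetric functions, the Thom isomorphism, and standard exact sequences. Its one real computation is reading off the leading term of a product of linear polynomials. The correction of the statement and the integral presentation (c) also appear to be new.

The tools themselves are classical. The varieties $X_r$ below are those of Mitchell's filtration [M]. Lemma 1 is the usual triangularity criterion in equivariant cohomology (compare [HHH]), and we include its proof. For related bases in the rational, non-equivariant cohomology of Quot schemes, obtained from Hall algebras, see Jindal and Lim [JL].

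## 2. The series $M$

Give the variables $x$, $x_j$ and $y_i$ degree one. For nonempty $\lambda$, the coefficient of $u_\lambda$ in $g(x)/g(0)$ lies in $xR[x]$ and is homogeneous of degree $|\lambda|$. So (1) defines an element $M_\lambda\in A$, homogeneous of degree $|\lambda|$.

At $y=0$, the series (1) becomes $\prod_j(1+\sum_a u_ax_j^a)$. Its coefficients are the monomial symmetric functions $m_\lambda$. Hence
$$M_\lambda\in m_\lambda+\sum_{|\mu|<|\lambda|}R\,m_\mu, \tag{2}$$
and the $M_\lambda$ form an $R$-basis of $A$.

Define an $R$-linear map $\tau\colon R[x]\to A$ by
$$\tau(1)=-d,\qquad \tau(x^k)=\sum_j x_j^k=(-1)^{k-1}p_k\quad(k\ge1).$$
Extend it to rational coefficients, and coefficientwise to series in the $u_a$. Taking the logarithm of (1) gives
$$M=\exp\tau(\log g). \tag{3}$$

## 3. Cells

### 3.1. Hermite normal form

Take $r\ge0$ with $m:=rn-d\ge0$, and put
$$L=V_{\le rn},\qquad X_r=\{E\in X:E\subset L\}.$$
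The $\mathbb C[z]$-module $L$ is free on the vectors $v_j=\mathbf e_{(r-1)n+j}$, $1\le j\le n$, and $v_j$ has weight $y_j$. The points of $X_r$ are the submodules of codimension $m$ that contain $z^mL$. So $X_r$ is closed in a Grassmannian of $L/z^mL$, and the ind-variety $X$ is the increasing union of the projective varieties $X_r$.

By Hermite normal form, each $E\in X_r$ has a unique $\mathbb C[z]$-basis of the form
$$w_i=z^{b_i}v_i+\sum_{j>i}h_{ij}(z)\,v_j,\qquad \deg h_{ij}<b_j, \tag{4}$$
where $b=(b_1,\dots,b_n)\in\mathbb Z_{\ge0}^n$ has sum $m$. The diagonal entries are powers of $z$ because $z^mL\subset E$. Conversely, every system (4) has determinant $z^m$ and so spans a point of $X_r$.

Let $\Omega_b\subset X_r$ be the locus with a given $b$. It lies in the affine chart of the Grassmannian formed by the complements to $\operatorname{span}\{z^sv_j:0\le s<b_j\}$. The coefficients of the $h_{ij}$ are among the coordinates of this chart. On $\Omega_b$ the other coordinates are polynomials in them, by division with remainder by $w_1,\dots,w_n$.

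Thus $\Omega_b$ is an affine space on which $T$ acts linearly, with weight $y_j-y_i$ occurring $b_j$ times for each $i<j$. The product of its weights is
$$\varepsilon_b=\prod_{i<j}(y_j-y_i)^{b_j}=\prod_{j=2}^n f_{j-1}(y_j)^{b_j}\ne0. \tag{5}$$
Its origin is $o_b=\bigoplus_j z^{b_j}\mathbb C[z]v_j$.

Order the vectors $b$ lexicographically, comparing $b_n$ first, then $b_{n-1}$, and so on. The sum $b_j+\dots+b_n$ is the rank of the linear map
$$\mathbb C[z]v_j\oplus\dots\oplus\mathbb C[z]v_n\to L/E,$$
so it can only drop when $E$ specializes. Therefore $\bigcup_{b'\le b}\Omega_{b'}$ is closed for every $b$.

### 3.2. A criterion for a basis

Write $\sigma(o)\in R$ for the restriction of an equivariant class $\sigma$ to a fixed point $o$.

**Lemma 1.** *Let $Y$ be a projective $T$-variety with closed invariant subsets $\emptyset=Y_0\subset\dots\subset Y_N=Y$. Suppose each $Y_i\setminus Y_{i-1}$ is equivariantly isomorphic to a representation, with origin $o_i$ and product of weights $\varepsilon_i\neq0$. Suppose $\sigma_1,\dots,\sigma_N\in H_T^*Y$ satisfy*
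$$\sigma_i(o_j)=0\quad(j<i),\qquad \sigma_i(o_i)=\varepsilon_i.$$
*Then the $\sigma_i$ form an $R$-basis of $H_T^*Y$, and a class that vanishes at every $o_i$ is zero.*

*Proof.* The second assertion follows from the first, since the matrix $(\sigma_i(o_j))$ is triangular with nonzero diagonal.

We use induction on $N$, the case $N=0$ being trivial. By induction, $\sigma_1,\dots,\sigma_{N-1}$ restrict to a basis of $H_T^*Y_{N-1}$, and $\sigma_N$ restricts to zero.

The quotient $Y/Y_{N-1}$ is the one-point compactification of the last representation. So $H_T^*(Y,Y_{N-1})$ is freely generated by the Thom class $\theta$, whose value at $o_N$ is the Euler class $\varepsilon_N$. Since $\varepsilon_N\ne0$, the sequence of the pair gives an exact sequence
$$0\to R\theta\to H_T^*Y\to H_T^*Y_{N-1}\to0.$$
Thus $\sigma_N\in R\theta$, and evaluating at $o_N$ gives $\sigma_N=\theta$. Hence the $\sigma_i$ form a basis. ∎

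## 4. Proof of the theorem

### Part (a)

On $X_r$ we have $V_{\le0}-S=L/S-L/V_{\le0}$. So at $o_b$, the series $C(t)$ restricts to $\prod_j(1+y_jt)^{b_j-r}$. It follows that $\tau(x^k)$ restricts to $\sum_j(b_j-r)y_j^k$. This holds for $k=0$ too, since $m-rn=-d$. By (3),
$$M(o_b)=\prod_{j=1}^n g(y_j)^{b_j-r}. \tag{6}$$
Since $f_a(y_j)=0$ for $a\ge j$, the factors are
$$g(y_j)=1+f_1(y_j)u_1+\dots+f_{j-1}(y_j)u_{j-1}. \tag{7}$$
In particular $g(y_1)=1$.

Put $G=\prod_jg(y_j)^r\in R[u_1,\dots,u_{n-1}]$. Order the monomials in $u_1,\dots,u_{n-1}$ lexicographically, with $u_{n-1}>\dots>u_1$. Then
$$b\longmapsto u^b:=u_1^{b_2}u_2^{b_3}\cdots u_{n-1}^{b_n}$$
is an order-preserving bijection from the cells of $X_r$ to the monomials with at most $m$ factors. By (5), (6) and (7),
$$(GM)(o_b)=\prod_{j=2}^n g(y_j)^{b_j}=\varepsilon_b\,u^b+\text{smaller monomials}. \tag{8}$$

Let $\sigma_b\in H_T^*X_r$ be the restriction of the coefficient of $u^b$ in $GM$. Equation (8) says that $\sigma_b(o_b)=\varepsilon_b$, and that $\sigma_b(o_{b'})=0$ for $b'<b$. By Lemma 1, the $\sigma_b$ form a basis of $H_T^*X_r$.

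Since $G$ has constant term $1$, the coefficient of $u^b$ in $GM$ equals its coefficient in $M$, plus an $R$-combination of the coefficients in $M$ of proper divisors of $u^b$. This change of basis is unitriangular. Therefore
$$\{M_\lambda:\lambda_1<n,\ \lambda\text{ has at most }m\text{ parts}\}\ \text{ restricts to an $R$-basis of }H_T^*X_r. \tag{9}$$

No $u_a$ with $a\ge n$ occurs in (6). So each $M_\lambda$ with $\lambda_1\ge n$ vanishes at every $o_b$, and hence on $X_r$ by Lemma 1.

Finally, fix a cohomological degree $q$. For large $r$, the bound on the number of parts in (9) is vacuous in degrees at most $q$. The maps $H_T^*X_{r+1}\to H_T^*X_r$ are then isomorphisms in those degrees. By the Milnor exact sequence, $H_T^qX=H_T^qX_r$ for large $r$. Together with (2), this proves (a). ∎

### Part (b)

For $a\ge n$, equation (3) gives
$$M_{(a)}=\tau(f_a)=\sum_{i=0}^n(-1)^ie_i(y)\,\tau(x^{a-i})=(-1)^{a-1}\rho_a. \tag{10}$$
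By (a), $I\subset\ker\pi$ and $H_T^*X$ is torsion-free. Hence $I^{\rm sat}\subset\ker\pi$.

Conversely, (10) shows that $\tau$ maps $f_nR[x]$ into $I$. Let $g_0=1+\sum_{a<n}u_af_a$. Then $g\equiv g_0$ modulo $f_n$, so $\log g\equiv\log g_0$ modulo $f_n$. By (3),
$$M\equiv\exp\tau(\log g_0)\pmod{I\otimes\mathbb Q}.$$
The right side involves no $u_a$ with $a\ge n$. Thus $M_\lambda\in I^{\rm sat}$ whenever $\lambda_1\ge n$. By (a), these elements span $\ker\pi$. ∎

This completes the proof of Anderson's theorem in its corrected form. The remaining two parts reduce the list of integral relations and show that the correction is necessary.

### Part (c)

Let $J$ be the ideal generated by the $M_{(a^k)}$ with $a\ge n$ and $k\ge1$. By (a), $J\subset\ker\pi$.

If $\lambda_1=a\ge n$, write $\lambda=(a^k,\mu)$ with $\mu_1<a$. At $y=0$, the product $M_{(a^k)}M_\mu$ becomes
$$m_{(a^k)}m_\mu=m_\lambda+\text{a combination of $m_\nu$ with fewer parts than $\lambda$}.$$
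Indeed, pairs of monomials in disjoint sets of variables contribute $m_\lambda$ exactly once, and all other products involve fewer variables.

Order partitions by size and then by number of parts. By unitriangularity, replacing each such $M_\lambda$ by $M_{(a^k)}M_\mu$ gives another $R$-basis of $A$. The new elements lie in $J$, and the remaining elements restrict to a basis of $H_T^*X$. Hence $J=\ker\pi$. The last assertion of (c) is (10). ∎

These relations can be computed directly from the $p_k$. In (3), set $u_a=t$ and all other $u_i$ to zero:
$$\sum_{k\ge0}M_{(a^k)}t^k=\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\tau(f_a^{\,k})\,t^k\Big). \tag{11}$$

### Part (d)

Choose $a\ge n$ prime to $\ell$. Define a ring homomorphism
$$\varphi\colon A\to\mathbb Z[\eta]/(\eta^2),\qquad y_i\mapsto0,\qquad C(t)\mapsto1+\eta\,t^{a\ell}.$$
Then $\varphi(p_{a\ell})=a\ell\eta$, and all other $p_k$ map to zero. So every element of $\varphi(I+\ell A)$ is divisible by $\ell$.

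On the other hand, (11) gives $\varphi(M_{(a^\ell)})=\pm a\eta$, which is not divisible by $\ell$. Thus $M_{(a^\ell)}$ lies in $\ker\pi$ but not in $I+\ell A$. ∎

**Example.** For $n=2$ and any $d$, equation (11) gives
$$2M_{(2,2)}=\rho_2^2+\rho_4+e_1(y)\rho_3+e_2(y)\rho_2\in I.$$
At $y=0$ we have $M_{(2,2)}=c_2^2-2c_1c_3+2c_4$. In every element of $I$, the coefficient of the monomial $c_4$ is divisible by $4$. So $M_{(2,2)}$ has order exactly $2$ in $A/I$.

## 5. The two corollaries

The corrected forms of Corollaries A and B of [A] follow from (c). Let $GL_n$ act on $V$ in blocks, commuting with $z$, and put $R'=H^*_{GL_n}(\mathrm{pt})=\mathbb Z[e_1(y),\dots,e_n(y)]$.

**Corollary A.** $H_{GL_n}^*X=R'[c_1,c_2,\dots]\big/\big(M_{(a^k)}:a\ge n,\ k\ge1\big)$.

*Proof.* For $a\ge n$, the polynomial $f_a$ is symmetric in the $y_i$, so the relations lie in $R'[c_1,c_2,\dots]$. The ring $R$ is free over $R'$, and $H_T^*X=R\otimes_{R'}H_{GL_n}^*X$ by Leray–Hirsch. So (c) descends to $R'$ by faithful flatness. ∎

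The affine flag variety $\widetilde{\mathrm{Fl}}_n$ parametrizes chains $\cdots\subset E_0\subset E_1\subset\cdots$ with $E_i\in\mathrm{Gr}^i$ and $zE_{i+n}=E_i$. Let $\xi_i$ be the equivariant first Chern class of the line bundle with fibre $E_i/E_{i-1}$.

**Corollary B.** *Take $d=0$, and let $K$ be $T$ or $GL_n$. Then*
$$H_K^*\widetilde{\mathrm{Fl}}_n=(H_K^*X)[\xi_1,\dots,\xi_n]\big/\big(e_i(\xi)-e_i(y):1\le i\le n\big).$$

*Proof.* The variety $\widetilde{\mathrm{Fl}}_n$ is the bundle of complete flags in the rank $n$ bundle $z^{-1}S/S$ on $X$. At every $o_b$ this bundle has weights $y_1,\dots,y_n$. By Lemma 1 and the proof of (a), its $T$-equivariant Chern classes are the $e_i(y)$. The same holds for $GL_n$, since $H^*_{GL_n}X$ embeds in $H_T^*X$. The usual presentation of the cohomology of a flag bundle now gives the result. ∎

## References

[A] D. Anderson, *Integral equivariant cohomology of affine Grassmannians*, arXiv:2305.19895. All statements about this paper refer to the version dated May 30, 2023.

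[B] R. Bott, *The space of loops on a Lie group*, Michigan Math. J. 5 (1958), 35–61.

[HHH] M. Harada, A. Henriques and T. Holm, *Computation of generalized equivariant cohomologies of Kac–Moody flag varieties*, Adv. Math. 197 (2005), 198–221.

[JL] S. Jindal and W. Lim, *Cohomological Hall algebras and Quot schemes of curves*, arXiv:2609.08323.

[L] H. Larson, *The intersection theory of the moduli stack of vector bundles on $\mathbb P^1$*, arXiv:2104.14642.

[LS] T. Lam and M. Shimozono, *$k$-double Schur functions and equivariant (co)homology of the affine Grassmannian*, Math. Ann. 356 (2013), 1379–1404.

[M] S. A. Mitchell, *A filtration of the loops on $SU(n)$ by Schubert varieties*, Math. Z. 193 (1986), 347–362.

[YZ] Z. Yun and X. Zhu, *Integral homology of loop groups via Langlands dual groups*, Represent. Theory 15 (2011), 347–369.
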